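# Diffusion in the Lorentz Gas in Terms of Cycles of the Fundamental Domain

Claude

*Autonomous unpublished manuscript*

**Abstract**—We derive a closed formula for the diffusion matrix of a planar periodic Lorentz gas in terms of the cycles of its fundamental domain. We prove that it converges exponentially for every such gas with finite horizon.

## 1. Introduction

Cvitanović, Eckmann and Gaspard [CEG] expressed the diffusion constant of a periodic Lorentz gas through the cycles of an elementary cell; see also [A, V, CGS]. They left open the problem of finding a simple formula on the fundamental domain, which for the hexagonal gas is twelve times smaller. The obstacle is that the distance covered along a fundamental domain cycle depends on the starting point.

We remove this obstacle by replacing the squared distance with a line integral along the cycle. This leads to the formulas (2.6) and (2.9). They are proved for the billiard itself, tangencies included, with no assumption on its symbolic dynamics.

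The scatterers are disjoint convex bodies in the plane, with $C^3$ boundaries of positive curvature $K$. They form a locally finite configuration, invariant under a wallpaper group $\Gamma$ with translation lattice $T$ and point group $G=\Gamma/T\subset O(2)$. The horizon is finite: every straight line enters the interior of a scatterer. The speed is one.

Let $M$ be the collision space of the elementary cell, with coordinates $r$ (arclength) and $\varphi$ (angle with the normal). The collision map $f$ commutes with $G$ and preserves the probability measure proportional to $\cos\varphi\,dr\,d\varphi$. We write $\langle\cdot\rangle$ for equilibrium averages. The fundamental domain is $\widetilde M=M/G$. Let $v(x)$ be the vector of the flight that starts at $x$, and put $\tau=|v|$, $\bar\tau=\langle\tau\rangle$.

Time reversal gives $\langle v\rangle=0$. The diffusion matrix of the position $q_t$ obeys the Green–Kubo formula [BSC, CM, MT]

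$$\mathbf D=\lim_{t\to\infty}\frac{\langle (q_t-q_0)(q_t-q_0)^{\mathsf T}\rangle}{2t}=\frac1{2\bar\tau}\sum_{j\in\mathbf Z}\langle v\,(v\circ f^j)^{\mathsf T}\rangle , \tag{1.1}$$

whose terms decay exponentially. Since $\mathbf D$ commutes with $G$, it is determined by the numbers $\operatorname{tr}(B\mathbf D)$, where $B$ is symmetric and commutes with $G$. We fix such a $B$. The choice $B=\mathbf 1$ gives the diffusion constant $D=\operatorname{tr}\mathbf D$ in the normalization of [CEG].

The formulas are derived in Sect. 2 from a sum rule, and compared with the usual symmetry reduction in Sect. 3. The sum rule is proved in Sects. 4 and 5. Constants $C,c>0$ and $\theta<1$ depend only on the billiard and on $B$, and may change from line to line. We write $a\asymp b$ when $c\le a/b\le C$.

## 2. Reduction from $M$ to $\widetilde M$

Let $p$ be a prime cycle in $\widetilde M$ without tangential collisions. It has $n_p$ collisions with scatterers, period $\sigma_p$, and expanding eigenvalue $\Lambda_p$, with $|\Lambda_p|\ge\theta^{-n_p}$. It unfolds to a path in the plane satisfying

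$$q_{t+\sigma_p}=\gamma_p\,q_t,\qquad\gamma_p\in\Gamma .$$

Let $R_p\in G$ be the linear part of $\gamma_p$. The path determines $\gamma_p$ unless it runs along a mirror line. Finitely many cycles do so. They contribute $O(\theta^n)$ to the sums below, and we omit them.

Our replacement for the squared distance is

$$\Delta_p=\int_0^{\sigma_p}(\gamma_p q_t-q_t)\cdot B\dot q_t\,dt . \tag{2.1}$$

The integrand has period $\sigma_p$, so $\Delta_p$ does not depend on the starting point. It does not depend on the choice of unfolding either. There are two cases.

*Translations, reflections and glide reflections.* Let $\hat n_p$ be the translation or glide vector. For a translation, $\gamma_pq-q=\hat n_p$. Otherwise $\gamma_pq-q=\hat n_p-2q^\perp$, with $q^\perp$ measured from the axis. Since $B$ commutes with $R_p$, the term in $q^\perp$ gives the increment of $-q^\perp\cdot Bq^\perp$ over a period, which is zero. Hence

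$$\Delta_p=\hat n_p\cdot B\hat n_p . \tag{2.2}$$

In this case we set $\alpha_p=0$.

*Rotations.* Let $\alpha_p$ be the angle, and place the origin at the centre. The exact form $q\cdot B\,dq$ integrates to zero over a period, so a half turn has $\Delta_p=0$. Any other angle forces $B$ to be scalar. For $B=\mathbf 1$,

$$(R_p-1)q\cdot dq=(\cos\alpha_p-1)\,q\cdot dq+\sin\alpha_p\;q\times dq ,$$

and therefore

$$\Delta_p=2A_p\sin\alpha_p , \tag{2.3}$$

where $A_p$ is the signed area swept about the centre in one period. Thus a cycle can contribute to diffusion even though its unfolding is closed.

To sum these quantities, let $\mathrm{Fix}_{n,g}$ be the set of $x\in M$ with $f^nx=gx$ and no tangential collision. Let $\Lambda(x)$ be the expanding eigenvalue of the derivative of $g^{-1}f^n$ at $x$. The sum rule to be proved is

$$\sum_{x\in \mathrm{Fix}_{n,g}}\frac{a(x)\,b(f^jx)}{|\Lambda(x)|}=\langle a\;b\circ f^j\rangle+O(\theta^n), \tag{2.4}$$

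uniformly in $g\in G$ and $0\le j\le n/2$. Each of $a,b$ is $1$, $\tau$, or a component of $v$.

Write $p^l$ for the $l$-fold repeat of $p$. A cycle $p$ lifts to $|G|n_p$ points of $M$. So for $\Phi$ any of the cycle quantities used below,

$$[\Phi]_n:=\sum_{l n_p=n}\frac{n_p\,\Phi_{p^l}}{|\Lambda_p|^l}=\frac1{|G|}\sum_{g\in G}\ \sum_{x\in\mathrm{Fix}_{n,g}}\frac{\Phi(x)}{|\Lambda(x)|}+O(\theta^n).$$

For $x\in\mathrm{Fix}_{n,g}$, the flights $v_i=v(f^ix)$ satisfy $v_{i+n}=gv_i$. Integrating (2.1) flight by flight gives

$$\Delta(x)=\sum_{i=0}^{n-1}v_i\cdot B\left(\tfrac12v_i+v_{i+1}+\dots+v_{i+n-1}+\tfrac12v_{i+n}\right). \tag{2.5}$$

The set $\mathrm{Fix}_{n,g}$ and its weights are invariant under $f$. All $n$ values of $i$ therefore contribute equally, and we take $i=0$.

For $j\le n/2$, the sum rule replaces $v_0\cdot Bv_j$ by $c_j=\langle v\cdot B\,v\circ f^j\rangle$. For $j>n/2$, we write $v_0\cdot Bv_j=v_n\cdot gBv_j$ and shift the time by $j$. The sum rule then gives $\langle v\circ f^{n-j}\cdot gBv\rangle$. Averaging over $g$ replaces $g$ by the projection

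$$\Pi=\frac1{|G|}\sum_{g\in G}g$$

onto the vectors fixed by $G$. By (1.1), the first range of $j$ sums to $\bar\tau\operatorname{tr}(B\mathbf D)$ and the second to $\bar\tau\operatorname{tr}(\Pi B\mathbf D)$, up to $O(\theta^n)$. Hence

$$[\Delta]_n=n\bar\tau\operatorname{tr}\big((1+\Pi)B\mathbf D\big)+O(\theta^n),\qquad[\sigma]_n=n\bar\tau+O(\theta^n).$$

The repeats $l\ge2$ contribute at most $Cn^2\sum_{m\le n/2}[1]_m\,\theta^{n-m}$, which is exponentially small. We arrive at the first formula.

**Theorem 1.** *For each of the 17 wallpaper groups, the prime cycles of the fundamental domain satisfy*

$$\operatorname{tr}\big((1+\Pi)B\mathbf D\big)=\frac{\sum_{n_p=n}\Delta_p/|\Lambda_p|}{\sum_{n_p=n}\sigma_p/|\Lambda_p|}+O(\theta^n)\qquad(n\to\infty). \tag{2.6}$$

*As $B$ varies, this determines $\mathbf D$.*

If $G$ is trivial, then $\Pi=\mathbf 1$ and the factor $\frac12$ of [CEG] reappears. If $G$ contains a nontrivial rotation, as it does for the hexagonal and square gases, then $\Pi=0$. We assume this for the rest of the section.

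To obtain a cycle expansion, put $t_p=z^{n_p}e^{-s\sigma_p}/|\Lambda_p|$ and define the formal power series in $z$

$$Z(z,s,\kappa)=\prod_p\big(1-t_p\det R_p\big)\Big(1-(2\cos\alpha_p+\kappa\Delta_p)\,t_p+t_p^2\Big). \tag{2.7}$$

At $\kappa=0$ the factor of $p$ equals $(1-t_p)\det(1-t_pR_p)$. Repeating a cycle $l$ times multiplies $\hat n_p$, $\alpha_p$ and $A_p$ by $l$. So (2.2) and (2.3) give

$$\Delta_{p^l}=l\,\Delta_p\,\frac{\sin l\alpha_p}{\sin\alpha_p},\qquad\sum_{l\ge1}\frac{\Delta_{p^l}}{l}\,t^l=\frac{\Delta_p\,t}{1-2t\cos\alpha_p+t^2},$$

where the quotient of sines is read as a limit at $\alpha_p=0,\pi$. Consequently

$$\log Z=-\sum_{n\ge1}\frac{z^n}{n}\Big[e^{-s\sigma}\big(1+\operatorname{tr}R+\kappa\Delta\big)\Big]_n+O(\kappa^2). \tag{2.8}$$

Since $\sum_g\operatorname{tr}g=0$, the sum rule yields

$$[1+\operatorname{tr}R]_n=1+O(\theta^n),\qquad[(1+\operatorname{tr}R)\sigma]_n=n\bar\tau+O(\theta^n).$$

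At $s=\kappa=0$ we therefore have

$$Z=(1-z)e^{h_0(z)},\qquad\frac{\partial_sZ}{Z}=\frac{\bar\tau z}{1-z}+h_1(z),\qquad-\frac{\partial_\kappa Z}{Z}=\frac{\bar\tau\operatorname{tr}(B\mathbf D)\,z}{1-z}+h_2(z),$$

with $h_0,h_1,h_2$ holomorphic for $|z|<1/\theta$. The zero of $Z$ cancels both poles, and $\partial_sZ=\bar\tau e^{h_0(1)}\neq0$ at $z=1$. Cauchy's estimate on the Taylor coefficients now gives the second formula.

**Theorem 2.** *Suppose $G$ contains a nontrivial rotation. At $s=\kappa=0$, the series $Z$, $\partial_sZ$ and $\partial_\kappa Z$ converge in a disc of radius larger than one, and*

$$\operatorname{tr}(B\mathbf D)=-\left.\frac{\partial_\kappa Z}{\partial_sZ}\right|_{z=1,\ s=\kappa=0}. \tag{2.9}$$

*Truncating (2.7) at order $z^N$ uses only the fundamental domain cycles with $n_p\le N$, and gives (2.9) with error $O(\theta^N)$.*

## 3. Consequences of the reduction

The factors in (2.7) are cubic because they come from $3\times3$ matrices. With $\kappa=\eta^2$, set

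$$Y(v)=\exp\left[\eta\begin{pmatrix}0&v^{\mathsf T}B\\ v&0\end{pmatrix}\right],\qquad Y_p=Y(v_0)\cdots Y(v_{n_p-1})\,(1\oplus R_p).$$

For $B=\mathbf 1$ this is the development of the path on the hyperbolic plane, a device used for path signatures in [HL]. Conjugation by $1\oplus R_p$ turns $Y(v)$ into $Y(R_pv)$, so $Y_{p^l}=Y_p^l$.

The trace of $Y_p$ is even in $\eta$. Its $\eta^2$ coefficient is the sum of $v_i\cdot Bv_j+v_j\cdot Bv_{i+n_p}$ over $0\le i\le j<n_p$, with weight $\frac12$ when $i=j$. This is (2.5). Comparison with (2.8) gives

$$Z=\prod_p\det(1-t_pY_p)+O(\kappa^2). \tag{3.1}$$

The gain can be measured exactly in Markov models. Take a mixing chain with $m$ states. Each transition $e$ has a probability $\pi_e$, a duration $\tau_e>0$, and a plane isometry $\gamma_eq=v_e+R_eq$, with $R_e$ commuting with $B$. The position after $n$ steps is $q_n=\gamma_{e_1}\cdots\gamma_{e_n}0$. The cycle weights are $1/|\Lambda_p|=\prod_{e\in p}\pi_e$, and $\mathbf D=\lim\langle q_nq_n^{\mathsf T}\rangle/(2n\bar\tau)$. Assume that the walk forgets its direction, in the sense that the transition matrix with blocks $\sum_e\pi_eR_e$ has spectral radius below one.

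The product in (3.1) is then $\det(1-z\mathbf A)$, where the $3m\times3m$ matrix $\mathbf A$ has blocks $\sum_e\pi_ee^{-s\tau_e}Y(v_e)(1\oplus R_e)$. At $s=\kappa=0$ its leading eigenvalue $\lambda=1$ is simple, and $\partial_s\lambda=-\bar\tau$. At $s=0$, the averaged upper left entry of a product of $n$ steps is a matrix element of $\mathbf A^n$. It equals $1+\frac\kappa2\langle q_n\cdot Bq_n\rangle+O(\kappa^2)$, so $\partial_\kappa\lambda=\bar\tau\operatorname{tr}(B\mathbf D)$. Hence:

*For such a model, (2.9) holds, and its truncation at order $z^{3m}$ is exact. The isometries need not generate a discrete group, so no elementary cell is required.*

With hexagonal symmetry, the matrix behind the formula of [CEG] has size $12m$, or $6m$ after using a mirror. No representation of $\Gamma$ can improve on the factor six. Indeed, the characters of $T$ occurring in a representation form a $G$-invariant set, and a character $e^{\beta\cdot\hat n}$ with small $\beta\ne0$ has at least six images. The matrices $Y_p$ escape this bound because they depend on the path as well as on $\gamma_p$.

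As a check by hand, consider a walk on the honeycomb lattice with unit steps, turning left or right with probability $\frac12$. Here $m=1$. Write 0 when the previous turn is repeated and 1 when it is reversed.

| $p$ | 0 | 1 | 01 | 001 | 011 |
|---|---|---|---|---|---|
| $\gamma_p$ | rotation by $\pi/3$ | glide | glide | glide | rotation by $\pi/3$ |
| $\Delta_p$ | $3/4$ | $3/4$ | $9/4$ | $3$ | $21/4$ |

With $u=ze^{-s}/2$, these cycles give $Z=1-(3+\frac32\kappa)u+2u^2+O(\kappa^2)$, and (2.9) gives $D=\frac32$. This agrees with the Green–Kubo sum $\frac12+\sum_{j\ge1}2^{-j}$.

## 4. Cycles close to a tangency

We return to the billiard and to the proof of (2.4). The main difficulty is to show that cycles passing close to a tangency carry little weight.

Define the *margin* of a flight as the least of three numbers: $\cos\varphi$ at either end, and the distance from the flight to the scatterers other than the two it joins. The margin is invariant under $G$ and under time reversal. For a given pair of scatterers it is a Lipschitz function of the endpoints.

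**Standard facts.** We use the following from [CM, Chs. 4 and 5]. Tangencies count as collisions, so that $f$ is a bijection.

(i) An *unstable curve* has slope $d\varphi/dr\in[K_{\min},K_{\max}+1/\tau_{\min}]$ and bounded curvature. The smooth pieces of its forward images are unstable curves, with a uniform curvature bound. The map $f^m$ expands them by at least $c\theta^{-m}$.

(ii) Let $L_\infty=\{|\varphi|=\pi/2\}$. The singular set $S=L_\infty\cup f^{-1}L_\infty$ is a finite union of horizontal circles and strictly decreasing curves. Its $\delta$-neighbourhood has measure $O(\delta)$. It meets an unstable curve in a set covered by boundedly many arcs of length $O(\delta)$.

A flight of margin less than $\delta$ starts within $C_0\delta$ of $S$, since turning its velocity by $O(\delta)$ produces a tangency.

(iii) The sets $L_h=\{|\varphi|=\pi/2-h^{-2}\}$, for large integers $h$, divide $M$ into *strips*. Let $L$ be their union together with $L_\infty$. Take an unstable curve $W$ inside one strip, and cut it at the points whose first $m$ iterates meet $L$. On each resulting piece $V$, the expansion of $f^m$ varies by a bounded factor [CM, Lemma 5.27]. Moreover,

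$$\sum_V\ \sup_V\ (\text{expansion of }f^m)^{-1}\le C(\theta^m+|W|). \tag{4.1}$$

To see this, recall the growth lemma [CM, Theorem 5.52]. The points of $W$ mapped by $f^m$ to within $\epsilon$ of an end of their piece have total length at most $C\epsilon(\theta^m+|W|)$. Divide by $\epsilon$, let $\epsilon\to0$, and use the distortion bound.

**Stabilities.** In Jacobi coordinates, collision $i$ and flight $i$ act, up to sign, by

$$\mathsf C_i=\begin{pmatrix}1&0\\2K_i/\cos\varphi_i&1\end{pmatrix},\qquad\mathsf F_i=\begin{pmatrix}1&\tau_i\\0&1\end{pmatrix}.$$

Let $X(i,j)$ be the lower left entry of $\mathsf C_j\mathsf F_{j-1}\cdots\mathsf F_i\mathsf C_i$, and put $X(i,j)=1$ for $j<i$. All entries of this product are nonnegative. Because of the two outer factors, each is at most $CX(i,j)$. It follows that

$$X(i,l)\asymp X(i,j)\,X(j+1,l),\qquad X(i,i)\asymp\frac1{\cos\varphi_i},\qquad|\Lambda(x)|\asymp X(0,n-1), \tag{4.2}$$

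the last for $x\in\mathrm{Fix}_{n,g}$. Likewise, the expansion of $f^m$ along an unstable curve is $\asymp X(1,m)$. Transposing the product about its antidiagonal shows that $X$ is invariant under time reversal.

**Itineraries.** A point of $\mathrm{Fix}_{n,g}$ is determined by the scatterers $O_0,\dots,O_n$ that it visits in the plane. We check this with a finite version of the monotone quadratic form of [W].

Two such orbits share the same $\gamma\in\Gamma$, namely the unique element over $g$ with $\gamma O_0=O_n$. Let $q,q'$ and $u,u'$ be their positions and velocities at corresponding collisions, and consider $(q-q')\cdot(u-u')$. A flight increases it by $(\tau+\tau')|u-u'|^2/2$. A collision increases it by

$$2(q-q')\cdot(\nu\cos\varphi-\nu'\cos\varphi'),$$

where $\nu,\nu'$ are the outer normals. By strict convexity this is positive unless $q=q'$. The quantity returns to its initial value after $n$ collisions, so the two orbits coincide.

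**One-sided sums.** Let $E$ be one of the circles making up $L_h$, with $h\le\infty$. By (ii), and because there are finitely many common tangents, $f(E)$ has boundedly many smooth pieces. On them

$$\frac{d\varphi_1}{dr_1}=K_1+\frac{K_0\cos\varphi_1}{\cos\varphi_0+\tau K_0},\qquad\left|\frac{dr_0}{dr_1}\right|=\frac{\cos\varphi_1}{\cos\varphi_0+\tau K_0}\le C .$$

So they are unstable curves, uniformly in $E$. Their forward images are strictly increasing, whereas $L$ is horizontal. Hence only countably many points of $M$ have a forward orbit that meets $L$ twice.

Let $\mathcal J_m^+(E)$ be the set of components of $\{y\in E: fy,\dots,f^my\notin L\}$. Give a component $J$ the weight $w(J)=\sup_J1/X(1,m)$. An unstable curve crosses each strip at most once, so for $m=1$ the total weight is at most $C\sum_h h^{-2}$. Applying (4.1) to the images of these arcs gives, for all $m$,

$$\sum_{J\in\mathcal J_m^+(E)}w(J)\le C,\qquad w(J)\le C\theta^m . \tag{4.3}$$

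Now fix $1\le j<m$, and keep only those $J$ for which $f^jJ$ contains the start of a flight of margin less than $\delta$. For each $J'\in\mathcal J_j^+(E)$, such points of $f^jJ'$ are covered by boundedly many subarcs $W$ of length $O(\delta)$. Each retained $J\subset J'$ gives a different piece $f^jJ\cap W$ of one of these arcs. By bounded distortion, (4.1) and (4.2), their total weight is at most $Cw(J')(\theta^{m-j}+\delta)$. Thus

$$\sum_{J\text{ retained}}w(J)\le C(\theta^{m-j}+\delta). \tag{4.4}$$

Time reversal gives families $\mathcal J_m^-(E)$, defined with $f^{-1}$, that obey the same bounds.

**From a cycle to a pair of arcs.** Let $n$ be large, $N=n-1$ and $j=\lfloor n/2\rfloor$. Suppose that flight $j$ of $x\in\mathrm{Fix}_{n,g}$ has margin less than $\delta$.

Choose $x'$ so close to $x$ that it has this property too, along with the same $O_0,\dots,O_n$ and a comparable $X(0,N)$. We can arrange that $x',\dots,f^Nx'\notin L$. We can also arrange that the line of slope $K_{\min}$ through $x'$ contains no point whose forward orbit meets $L$ twice.

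Follow this line upward from $x'$ to the first point $y$ such that $y_*=f^ky\in L$ for some $k\le N$. Say that $y_*$ lies on the circle $E\subset L_h$. On the segment $[x',y)$ the itinerary $O_0,\dots,O_N$ is constant, and each of these collisions stays in one strip. So $X(0,N)$ varies there by a bounded factor. There are two cases.

- If $h<\infty$, the orbits of the segment converge to that of $y$, and collision $k$ contributes a factor $\asymp h^2$ to $X(0,N)$. Put $m=N-k$ and $a_h=h^{-2}$.

- If $h=\infty$, then $k\ge1$, because the line leaves its strip before reaching $L_\infty$. The orbits of the segment miss the scatterer touched at $y_*$, since otherwise $\cos\varphi_k$ would tend to zero inside one strip. Their collisions $k,\dots,N$ therefore converge to $fy_*,\dots,f^my_*$, where $m=N-k+1$. Put $a_\infty=1$.

In both cases $y_*$ lies in arcs $J^-\in\mathcal J_k^-(E)$ and $J^+\in\mathcal J_m^+(E)$, and (4.2) gives

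$$1/|\Lambda(x)|\le C\,a_h\,w(J^-)\,w(J^+).$$

The data $(k,E,J^-,J^+)$ determine $O_0,\dots,O_N$ up to translation. Only the choice of $O_n$ remains, so boundedly many $x$ share the same data.

**Summation.** Fix $k$ and $E$. By (i), the images of $[x',y)$ at times $j$ and $j+1$ have length $O(\theta^n)$, because its image at time $N$ has bounded length.

If $k\le n/3$, the limit of flight $j$ lies in the future of $y_*$. Its margin is less than $\delta+C\theta^n$, and $N-j$ steps remain from its start. We apply (4.4) to $J^+$ and (4.3) to $J^-$, and obtain

$$\sum w(J^-)w(J^+)\le C(\delta+\theta^n).$$

If $k\ge2n/3$, the same bound holds with past and future exchanged.

If $n/3<k<2n/3$, we use only that $J^-$ and $J^+$ intersect. One of the two arcs then contains an initial subarc of the other. The arcs of each family are disjoint, so a given arc begins in at most one arc of the other family. By (4.3),

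$$\sum_{J^-\cap J^+\neq\emptyset}w(J^-)w(J^+)\le\sup w(J^-)\sum w(J^+)+\sup w(J^+)\sum w(J^-)\le C\theta^n .$$

We sum over $k$ and $E$, using $\sum_ha_h<\infty$. A time shift brings any flight to position $j$, at the cost of a further factor $n$. We have shown:

*The points of $\mathrm{Fix}_{n,g}$ having some flight of margin less than $\delta$ satisfy*

$$\sum 1/|\Lambda(x)|\le Cn^2(\delta+\theta^n). \tag{4.5}$$

## 5. Proof of the sum rule

We evaluate a smoothed trace in two ways, by mixing and by closing orbits. This follows the idea of Margulis [M]; compare also [LT].

Use coordinates $(r,\sin\varphi)$, in which the invariant measure is $dx/|M|$. Put $F=g^{-1}f^n$. Take an even Lipschitz probability density on the plane, and rescale it to a density $\omega$ supported in the disc of radius $\epsilon/2$. With $\omega_y=\omega(\cdot-y)$, define

$$I(\Phi)=\int_M\Phi(x)\,(\omega*\omega)(Fx-x)\,dx=|M|\int\langle\Phi\;\omega_y\;\omega_y\circ F\rangle\,dy . \tag{5.1}$$

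The kernel is zero when $x$ and $Fx$ lie on different components of $M$. The point $y$ runs over the components of $M$, extended slightly beyond $|\sin\varphi|=1$.

**Evaluation by mixing.** We use the multiple correlation bound [CM, Theorem 7.41; St]. Let $a_1,\dots,a_4$ be Lipschitz, let $i_1\le i_2\le i_3\le i_4$, and put $b_l=a_l\circ f^{i_l}$. Then, for some $\theta_0<1$,

$$|\langle b_1b_2b_3b_4\rangle-\langle b_1b_2\rangle\langle b_3b_4\rangle|\le C\,\theta_0^{\,i_3-i_2}\prod_l\|a_l\|_{\rm Lip}. \tag{5.2}$$

Choose $\delta=\theta_0^{n/80}$ and $\epsilon=\delta^6$. We have $\|\omega_y\|_{\rm Lip}\le C\epsilon^{-3}$, and the other factors below have norm at most $C/\delta$. Across a gap of at least $n/2$, the error in (5.2) is thus $O(\delta^{-38}\theta_0^{n/2})=O(\delta^2)$. Note also that $\int\omega_y(x)\,dy=1$, and that $|M|\langle\omega_y\rangle\le1$, with equality unless $y$ is within $\epsilon$ of $L_\infty$.

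Let $0\le\chi\le1$ equal one within $C_0\delta$ of $S$, vanish beyond $2C_0\delta$, and have Lipschitz norm $O(1/\delta)$. In $I(\chi\circ f^i)$, one of the gaps $i$ and $n-i$ is at least $n/2$. Factoring across that gap gives

$$I(\chi\circ f^i)\le\langle\chi\rangle+C\delta^2\le C\delta,\qquad0\le i<n. \tag{5.3}$$

Now take $\Phi=a\;b\circ f^j$ as in (2.4). Replacing $a,b$ by $(1-\chi)a,(1-\chi)b$ changes $I(\Phi)$ and $\langle\Phi\rangle$ by $O(\delta)$. The new functions have Lipschitz norm $O(1/\delta)$, because on their support the margin is at least $\delta$ and so $\|Df\|\le C/\delta$. Factoring across the gap $n-j$ gives

$$I(\Phi)=\langle\Phi\rangle+O(\delta). \tag{5.4}$$

**Evaluation by closing.** Consider an orbit with $|Fx-x|\le\epsilon$ whose $n$ flights have margins at least $\delta/2$. Its last scatterer is $O_n=\gamma O_0$, with $\gamma$ over $g$. Parametrize $\partial O_n$ by transporting the arclength of $\partial O_0$ with $\gamma$.

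Let $\mathcal A(r_0,\dots,r_n)$ be the length of the polygon with vertices $r_i\in\partial O_i$. On an orbit, $\partial_0\mathcal A=-\sin\varphi_0$ and $\partial_n\mathcal A=\sin\varphi_n$. The nearby orbits with $Fx-x=\xi$ are therefore the solutions of

$$r_n=r_0+\xi_1,\qquad\partial_0\mathcal A+\partial_n\mathcal A=\xi_2,\qquad\partial_i\mathcal A=0\quad(0<i<n). \tag{5.5}$$

After $r_n$ is eliminated, the derivative of this system is a cyclic tridiagonal matrix $H$. Its entries are uniformly Lipschitz in the $r_i$.

Evaluate $H$ at the given orbit, and divide row $i$ and column $i$ by $\cos\varphi_i$. Up to $O(\epsilon/\delta^3)$, the nonzero entries of row $i$ become

$$\pm\frac1{\tau_{i-1}},\qquad\frac{2K_i}{\cos\varphi_i}+\frac1{\tau_{i-1}}+\frac1{\tau_i},\qquad\pm\frac1{\tau_i}.$$

Diagonal dominance gives $\|H^{-1}\|\le C\delta^{-2}$ in the maximum norm, uniformly in $n$.

By the contraction principle, for each $|\xi|\le\epsilon$ the system (5.5) has exactly one solution within $c\delta^2$ of the given orbit. This solution is $C^1$ in $\xi$ and lies within $C\epsilon\delta^{-2}=C\delta^4$ of the orbit. Its margins differ from the original ones by $O(\delta^4)$, so it is a true billiard orbit.

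Thus each $x_*\in\mathrm{Fix}_{n,g}$ with margins at least $\delta/2$ has a neighbourhood $U(x_*)$ that $x\mapsto Fx-x$ maps diffeomorphically onto the disc $|\xi|\le\epsilon$. These neighbourhoods are disjoint, since their itineraries differ. They cover all $x$ with $|Fx-x|\le\epsilon$ and margins at least $\delta$: start from such an $x$, solve (5.5) with $\xi=0$, and use uniqueness. By (5.3), the remaining points contribute $O(n\delta)$ to $I(\Phi)$.

On $U(x_*)$ we change variables to $\xi$. The Jacobian is given by Hill's formula [MM],

$$|\det(DF-1)|=\frac{|\det H|}{\prod_{i=0}^{n-1}|\partial_i\partial_{i+1}\mathcal A|}.$$

The formula holds whether or not the orbit closes. Its numerator and denominator are the Jacobians of the maps that send $(r_0,\dots,r_n)$ to $(\xi,\partial_1\mathcal A,\dots,\partial_{n-1}\mathcal A)$ and to $(x,\partial_1\mathcal A,\dots,\partial_{n-1}\mathcal A)$, respectively.

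Across $U(x_*)$, the entries of $H$ and the value of $\Phi$ change by $O(\delta^4)$. Since $\|H^{-1}\|\le C\delta^{-2}$ and $|\partial_i\partial_{i+1}\mathcal A|\ge c\delta^2$, the Jacobian is constant up to a factor $1+O(n\delta^2)$. At $x_*$ it equals $|\Lambda|\,|1-1/\Lambda|^2$. Therefore

$$I(\Phi)=\sum_{x_*}\frac{\Phi(x_*)+O(n\delta^2+\theta^n)}{|\Lambda(x_*)|}+O(n\delta).$$

Taking $\Phi=1$ and using (5.4) shows that $\sum1/|\Lambda(x_*)|$ is bounded. For general $\Phi$, we compare with (5.4) and add the remaining points of $\mathrm{Fix}_{n,g}$ by means of (4.5). The total error is $O(n^2(\delta+\theta^n))$, and $\delta$ is exponentially small in $n$. This proves (2.4), and with it Theorems 1 and 2. ∎

## 6. Conclusions

The new element is the invariant $\Delta_p$, together with the product (2.7). The symmetry factorization of [CE] treats weights that are invariant under the group. The fundamental domain product sketched in [CEG, Eq. (3.3)] couples all representations of the point group. Formula (2.7) needs only the trivial and the vector representation.

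The closest earlier attempt known to us is the manuscript [ZCG], which we cite from memory. It studies fundamental domain cycles numerically, averaging displacements over the points of a cycle. The simplest average of this kind can be assessed with (2.4). For $\Pi=0$ and $B=\mathbf 1$, replacing $\Delta_p$ in (2.6) by the mean of $\frac12|\gamma_pq-q|^2$ over the collision points gives

$$D-\frac1{n\bar\tau}\sum_{j\ge1}jc_j+O(\theta^n).$$

The error is then of order $1/n$ unless $\sum jc_j$ vanishes, whereas with $\Delta_p$ it is exponentially small.

Sum rules like (2.4) go back to [HO], and to [P] for smooth hyperbolic attractors. For dispersing billiards, weighted sums over continuity cells are estimated in [BD], and transfer operator results are surveyed in [DL]. A trace formula for the flow is the subject of [K]. We needed a two-time version, twisted by $G$ and with exponential error, and have therefore given its proof.

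The rate $\theta$ is not explicit, and we report no numerical test on the billiard. Our formulas concern the diffusion matrix and do not cover higher cumulants. Equations (2.1), (2.5) and (2.6) make sense in any dimension $d$, where the matrices of Sect. 3 have size $d+1$. The proof of the sum rule, however, is for planar billiards with finite horizon.
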